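\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\DD}{{\cal D}}
\newcommand{\HH}{{\cal H}}
\newcommand{\CC}{{\cal C}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Universal saturation of complex amplitudes in diffractive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all analytic saturation equations that keep a complex elastic amplitude inside the unitarity circle, and derive their high-energy behaviour in the presence of Regge diffusion. We prove that the amplitude tends to a travelling wave with a complex shift, and that the $\log^2s$ and $\log s\,\log\log s$ terms of the total cross section depend on the scheme only through its saturation level. A short-range hard pomeron of intercept $1+\Delta$ can be unitarized in this way, consistently with crossing, if and only if $\Delta<1/2$.
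\end{abstract}

\section{Introduction}

Analyticity and unitarity forbid hadronic cross sections to grow faster than $\log^2s$ \cite{frois}. A pomeron with trajectory $\alpha(t)=1+\Delta+\alpha't$ and $\Delta>0$ must therefore be tamed by non-linear effects. Selyugin and Cudell \cite{SC} observed that the $U$--matrix and eikonal schemes solve differential equations in $Y=\log s$, and proposed such equations as a source of new schemes. A two-parameter family was later given in \cite{CPS}.

These equations treat each impact parameter separately. Semiclassical Reggeon field theory couples different impact parameters by diffusion, which gives the Fisher--KPP equation \cite{AAC}. Peschanski \cite{pesch} obtained the radius of the resulting black disk for a real profile by matched asymptotics. Kakkad, Kohara and Kotko \cite{KKK} solved the quadratic equation numerically for a complex amplitude and compared it with LHC data. A stochastic pomeron--odderon formulation appears in \cite{kohara}.

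For real profiles, the position of the front and its convergence are known rigorously \cite{bramson,NRR}. The proofs use the ordering of solutions, which is lost when the amplitude is complex. If the non-linearity comes from a branching process, a probabilistic representation survives for complex data \cite{mckean}, but a general scheme has no such representation.

We show here that unitarity itself replaces the ordering, through the Schwarz--Pick lemma. This allows us to treat all analytic schemes at once, with complex amplitudes and with both short-range and long-range form factors. To our knowledge, neither the convergence theorem in this generality nor the criterion for crossing symmetry has been obtained before.

\section{Unitarity bound}

We write the $S$--matrix at impact parameter $b$ as $S=1-N(Y,b)$, so that $N$ is real when the scattering amplitude is purely imaginary. Then
\begin{equation}
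\sigma_{\rm tot}=2\re\!\int\! N\,d^2b,\qquad
\sigma_{\rm el}=\int\!|N|^2d^2b,\qquad
\rho=-\frac{\im\int N\,d^2b}{\re\int N\,d^2b}.
\end{equation}
Unitarity confines $N$ to the closed disk $\DD$ on which the inelastic overlap function
\begin{equation}
h=1-|S|^2=2\re N-|N|^2
\end{equation}
is non-negative. We shall also use $q=|N|^2/\re N$, with $q=0$ at $N=0$. It is twice the elastic fraction at fixed $b$, and $|N|\le q\le2$ on $\DD$.

By a \emph{scheme} we mean an equation $dN/dY=\Delta f(N)$ with the following properties:
\begin{itemize}
\item[(a)] $f(N)=N-N^2\omega(N)$, with $\omega$ analytic in a neighbourhood of $\DD$;
\item[(b)] the evolution never takes an amplitude out of $\DD$;
\item[(c)] $f$ has a zero $N_*\in\DD$ with $\re f'(N_*)=-2\beta<0$.
\end{itemize}
We shall see that (c) is automatic when $f$ vanishes at an interior point of $\DD$, for instance at the black disk value $N=1$. A scheme is called real if $f$ is real on the real axis.

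Condition (b) can be solved completely. On the circle $h=0$, away from $N=0$, we have $\re(1/N)=1/2$ and $\bar S=-|N|^2/N^2$. Hence
\begin{equation}
\frac1\Delta\frac{dh}{dY}=2\re(\bar Sf)=|N|^2(2\re\omega-1).
\label{circle}
\end{equation}
The disk is invariant exactly when this is non-negative. As $\re\omega$ is harmonic, (b) is equivalent to
\begin{equation}
\re\omega(N)\ge\tfrac12\quad\hbox{on }\DD.
\label{class}
\end{equation}
This is a form of the Berkson--Porta description of analytic flows in a disk \cite{BP}.

The standard $U$--matrix is the extreme case $\omega=1/2$. The logistic equation of \cite{SC} has $\omega=1$, and the extended $U$--matrices \cite{CPS} and the equation of \cite{KKK} have constant $\omega$. By the Herglotz formula, the schemes with a black disk limit are exactly
\begin{equation}
\omega(N)=\int_0^{2\pi}\frac{\nu(\theta)\,d\theta}{1-e^{-i\theta}(1-N)},
\end{equation}
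where $\nu$ is any real-analytic probability density on the circle.

\section{Non-linear equations}

With the slope $\alpha'>0$ of the trajectory included, the equation becomes $\partial_YN=\alpha'\nabla_b^2N+\Delta f(N)$. In the variables $\tau=\Delta(Y-Y_0)$ and $x=\sqrt{\Delta/\alpha'}\,b$, it reads
\begin{equation}
\partial_\tau N=\nabla^2N+f(N),\qquad x\in\mathbb R^2 .
\label{main}
\end{equation}
The initial profile $N_0\not\equiv0$ is a continuous function of $r=|x|$ with values in $\DD$. We consider two kinds of form factor:
\begin{itemize}
\item[(S)] short range: $q(N_0)\le Ce^{-\mu r}$ for some $\mu>1$;
\item[(L)] long range: $N_0/K_0(\mu r)\to A_0$ as $r\to\infty$, with $0<\mu<1$ and $\re A_0>0$.
\end{itemize}
Case (S) contains all profiles of compact support, and all Gaussians whose phase stays away from $\pm\pi/2$. We put
\begin{equation}
\begin{array}{llll}
\kappa=1,&\eta=2,&\psi(z)=ze^{-z}&\hbox{in case (S)},\\
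\kappa=\mu,&\eta=1/2,&\psi(z)=e^{-\mu z}&\hbox{in case (L)},
\end{array}
\end{equation}
and
\begin{equation}
c=\kappa+\frac1\kappa,\qquad R(\tau)=c\tau-\frac\eta\kappa\log\tau .
\end{equation}
In physical units we use $k=\kappa\sqrt{\Delta/\alpha'}$ and $J=\Delta+\alpha'k^2=\Delta\kappa c$.

\begin{theorem}
For every scheme and every $\kappa\in(0,1]$, there is an analytic function $U$ from the strip $|\im z|<\pi/(2\kappa)$ to $\DD$ such that
\[
U''+cU'+f(U)=0,\qquad U(-\infty)=N_*,\qquad U(z)\sim\psi(z)\quad(z\to+\infty).
\]
For every profile of type (S) or (L), there is a point $\xi$ of this strip such that
\begin{equation}
\sup_{r\ge0}\bigl|N(\tau,r)-U\bigl(r-R(\tau)-\xi\bigr)\bigr|\to0\qquad(\tau\to\infty).
\label{conv}
\end{equation}
Moreover, with constants $C_1$ and $C_2$,
\begin{align}
\sigma_{\rm tot}&=\frac{2\pi\re N_*}{k^2}\bigl(J^2Y^2-2\eta JY\log Y\bigr)+C_1Y+o(Y),\label{stot}\\
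\sigma_{\rm el}&=\frac{\pi|N_*|^2}{k^2}\bigl(J^2Y^2-2\eta JY\log Y\bigr)+C_2Y+o(Y).\label{sel}
\end{align}
For a real scheme,
\begin{equation}
Y\rho\ \to\ -\frac{2\kappa\im\xi}{J}\in\Bigl(-\frac\pi J,\frac\pi J\Bigr).
\label{rho}
\end{equation}
\end{theorem}

In particular, every black disk scheme with a short-range form factor gives
\begin{equation}
\sigma_{\rm tot}=8\pi\alpha'\bigl(\Delta Y^2-2Y\log Y\bigr)+C_1Y+o(Y).
\end{equation}

It is unitarity for \emph{complex} amplitudes that enforces this universality. The function $f=N(1-N)(1+\gamma N)$ respects $0\le N\le1$ for all $\gamma\ge0$, yet for $\gamma>2$ its front has speed $\sqrt{\gamma/2}+\sqrt{2/\gamma}>2$ \cite{HR}. Condition (\ref{class}) allows only $\gamma\le1/2$.

The rest of this section derives the inequalities on which the proof rests. From now on, $C$ denotes a constant which may depend on $f$ and on the initial profile, but not on position or rapidity.

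Let $\HH=\partial_\tau-\nabla^2$. A solution of (\ref{main}) obeys
\begin{equation}
\HH h=2|\nabla N|^2+2\re(\bar Sf).
\label{heq}
\end{equation}
The last term is Lipschitz in $N$ and non-negative on the unitarity circle, so it is at least $-C|h|$. By the maximum principle, the solution stays in $\DD$ and exists for all $\tau$ (compare \cite{wein}). By the strong maximum principle, $h>0$ for $\tau>0$. Indeed, otherwise $h\equiv0$ at earlier rapidities, and (\ref{heq}) would make $N_0$ constant.

We shall use the following remark twice. If $\Phi(N)$ is convex, then $\HH\Phi\le\dot\Phi$, where the dot is the derivative along $\dot N=f(N)$.

\paragraph{The elastic fraction.}
The function $q=\re N+(\im N)^2/\re N$ is convex. Since $1/q=\re(1/N)$, we have $\dot q=q-q^2\re\omega$. Also $|N^2\omega|\le Cq\re N$. Therefore
\begin{equation}
\HH q\le q-\tfrac12q^2,\qquad \HH\re N\ge(1-Cq)\re N .
\label{qineq}
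\end{equation}
It follows that
\begin{equation}
q(\tau)\le e^{\tau(1+\nabla^2)}q(N_0).
\label{lin}
\end{equation}
If $N_0$ has zeros, one first applies the comparison to $(1-\varepsilon)N_0+\varepsilon$, whose $q$ is at most $q(N_0)+\varepsilon$, and then lets $\varepsilon\to0$.

\paragraph{Two solutions.}
For two interior points of $\DD$, put
\[
w=N_1-N_2,\qquad g=\sqrt{h_1h_2},\qquad
P(N_1,N_2)=\re\frac{f(N_1)-f(N_2)}{N_1-N_2},
\]
with $P=\re f'$ on the diagonal, and let $a(N)=\dot h/h$. The flow of $f$ consists of analytic self-maps of the open disk. By the Schwarz--Pick lemma it cannot increase $|w|/g$, so
\begin{equation}
2P(N_1,N_2)\le a(N_1)+a(N_2).
\label{pick}
\end{equation}
Now let $N_1$ and $N_2$ solve (\ref{main}). By (\ref{heq}), $\HH h_j\ge a(N_j)h_j$. As $g$ is concave and increasing in $(h_1,h_2)$, we get $\HH g\ge\frac12[a(N_1)+a(N_2)]g$. Together with the equation for $w$, this gives
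\begin{equation}
\HH g\ge Pg,\qquad \HH|w|\le P|w|\quad\hbox{where }w\ne0.
\label{two}
\end{equation}
Thus the inelasticities of two solutions control their difference.

\paragraph{The distance to saturation.}
The function $E=|N-N_*|^2/h$ is convex, because $h$ is positive and concave. We claim that $\dot E\le-\beta E$, and hence that
\begin{equation}
\HH E\le-\beta E .
\label{Eineq}
\end{equation}
Suppose first that $N_*$ is on the circle, and let $N_2\to N_*$ along the radius. Then $a(N_2)\to\re f'(N_*)$, and (\ref{pick}) gives $\dot E/E=2P(N,N_*)-a(N)\le-2\beta$.

If $N_*$ is interior, let $S_*$ and $h_*$ be the values of $S$ and $h$ there, and put
\[
\zeta=\frac{S-S_*}{1-\bar S_*S},\qquad \Pi=\frac{f}{(S-S_*)(1-\bar S_*S)}.
\]
On the circle, $\re\Pi=\re(\bar Sf)/|S-S_*|^2\ge0$, so $\re\Pi\ge0$ on $\DD$. At $\zeta=0$ we have $h_*\Pi=-f'(N_*)$. Its real part cannot vanish, for $\Pi$ would then be constant, and $f(0)=0$ would force $f\equiv0$. This proves that (c) is automatic for an interior zero.

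Finally, $\dot\zeta=-h_*\Pi\zeta$ and $E=h_*|\zeta|^2/(1-|\zeta|^2)$. Harnack's inequality then gives
\[
\frac{\dot E}{E}=-\frac{2h_*\re\Pi}{1-|\zeta|^2}\le-\frac{4\beta}{(1+|\zeta|)^2}\le-\beta .
\]

\section{Saturation front}

We first construct the wave, then find the amplitude ahead of the front, and finally join the two. The inequalities (\ref{qineq}), (\ref{two}) and (\ref{Eineq}) also hold, with $\HH=\partial_\tau-\partial_z^2-c\,\partial_z$, for solutions of
\begin{equation}
V_\tau=V_{zz}+cV_z+f(V).
\label{oned}
\end{equation}
Solutions with values in $\DD$ are bounded, so parabolic estimates make their translates locally compact. We fix $\beta'>0$ such that $\beta'^2+c\beta'\le\beta$.

\subsection{Uniqueness of the wave}

For $\re A>0$, let $\CC(A)$ be the set of solutions $V:\mathbb R^2\to\DD$ of (\ref{oned}) such that, uniformly in $\tau\in\mathbb R$,
\[
V\to N_*\quad(z\to-\infty),\qquad V/\psi\to A\quad(z\to+\infty).
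\]
We show that $\CC(A)$ has at most one element. The argument is of the sliding type \cite{BH}, with (\ref{two}) in place of the ordering.

For $V\in\CC(A)$, $h$ is positive at large $z$, hence everywhere. The same is true of any limit of translates of $V$ in $\tau$. So $h$ is bounded below on bounded $z$--intervals, uniformly in $\tau$.

Take $V_1,V_2\in\CC(A)$, and choose $L$ such that $P\le-\beta$ for $z\le-L$. As $z\to+\infty$, we have $w=o(\psi)$ and $g\sim2\psi\re A$. Thus $|w|/g\to0$ uniformly, and
\[
\Lambda=\sup_{\tau\in\mathbb R,\ z\ge-L}|w|/g
\]
is finite. The bounded function $F=|w|-\Lambda g$ obeys $\HH F\le PF$ wherever $w\neq0$, and $F\le0$ for $z\ge-L$. On $z\le-L$ the maximum principle gives $F\le Ce^{-\beta(\tau-\tau_0)}$ for every $\tau_0<\tau$. Hence $F\le0$ everywhere.

Suppose that $\Lambda>0$. A sequence approaching the supremum has bounded $z$. Translating in $\tau$ and taking a limit, we obtain a pair in $\CC(A)$ with $F\le0$ and $F(0,z_0)=0$ for some $z_0$. Near any zero of $F$ we have $w\ne0$. By the strong maximum principle, the zeros of $F(0,\cdot)$ therefore form an open and closed set. So $|w|=\Lambda g$ for all $z$ at $\tau=0$, which contradicts $|w|/g\to0$.

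Hence $V_1=V_2$. Applying this to the translates of $V$ shows that $V$ does not depend on $\tau$.

\subsection{Existence of the wave}

Solve (\ref{oned}) for $\tau\ge0$ with
\[
V(0,z)=\frac{A\tilde\psi}{1+A\tilde\psi},\qquad \tilde\psi(z)=\psi(\max(z,1)).
\]
These values lie inside $\DD$. Since $\psi''+c\psi'+\psi=0$, (\ref{qineq}) gives $q\le C\psi$ on $z\ge1$.

On this half-line, $V-A\psi$ solves the linearized equation with source and initial value $O(\psi^2)$, and with bounded boundary values. If $\kappa<1$, a barrier is $Ce^{-\kappa'z}$ with $\kappa<\kappa'<\min(2\kappa,1)$. If $\kappa=1$, a barrier is $Ce^{-z}(1-e^{-z/2})$. Thus $V/\psi\to A$ as $z\to+\infty$, uniformly in $\tau\ge0$.

In particular, $h(\tau,L)$ is bounded below for some large $L$. On $z\le L$, $E$ is then bounded over finite intervals of $\tau$, and (\ref{Eineq}) gives $E\le C(e^{\beta'z}+e^{-\beta\tau})$.

Every limit of translates of $V$ as $\tau\to\infty$ therefore lies in $\CC(A)$. So $\CC(A)$ consists of one function $U_A(z)$, and $V\to U_A$. The approach of $U_A$ to its limits at $\pm\infty$ is exponential. As $V$ is bounded and analytic in $A$, so is $U_A$.

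For real $u$, uniqueness gives $U_A(z-u)=U_{A\exp(\kappa u)}(z)$. Hence $U(z)=U_{\exp(-\kappa z)}(0)$ is analytic in $|\im z|<\pi/(2\kappa)$, and
\begin{equation}
U_A(z)=U(z-\xi),\qquad A=e^{\kappa\xi}.
\label{shift}
\end{equation}
For a real scheme, $U$ is real on the real axis, and so $N_*$ is real.

\subsection{The tail for a long-range form factor}

In this subsection and the next we prove that there is an $A$ with $\re A>0$ such that
\begin{align}
q(T,R(T)+z)&\le C(1+z)e^{-\kappa z}\qquad(z\ge0,\ T\hbox{ large}),\label{tail1}\\
\limsup_{T\to\infty}|N(T,R(T)+z)-A\psi(z)|&=o(\psi(z))\qquad(z\to+\infty).\label{tail2}
\end{align}

In case (L) we start from
\[
e^{\tau\nabla^2}K_0(\mu r)=\frac{e^{\mu^2\tau}}2\int_\tau^\infty e^{-\mu^2u-r^2/4u}\,\frac{du}u\ \le\ e^{\mu^2\tau}K_0(\mu r).
\]
The integrand peaks at $u\simeq r/2\mu$. Since $c>2\mu$, the inequality is an asymptotic equality for $r\sim c\tau$.

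For any $\delta>0$, $|N_0-A_0K_0|$ is at most $\delta K_0$ plus an integrable function of compact support. Under $e^{\tau(1+\nabla^2)}$, the latter contributes $e^{(1-c^2/4)\tau+o(\tau)}\to0$ at $r\sim c\tau$. So the bare amplitude $N_{\rm bare}=e^{\tau(1+\nabla^2)}N_0$ obeys
\[
N_{\rm bare}(T,R(T)+z)\to Ae^{-\mu z},\qquad A=A_0\sqrt{\pi/(2\mu c)}.
\]

By (\ref{lin}) and $q\le2$, we have $q\le Cm$, where
\[
m(\tau,r)=e^{(1+\mu^2)\tau}(1+r)^{-1/2}e^{-\mu r}.
\]
This gives (\ref{tail1}). Choose $1<p<\min(2,\mu^{-2})$, so that $|N^2\omega|\le Cm^p$. From
\[
m^p(\tau,|x+x'|)\le m^p(\tau,|x|)\,(1+|x'|)\,e^{p\mu|x'|}
\]
we get $e^{u\nabla^2}m^p\le C(1+u)^2e^{p^2\mu^2u}m^p$. Duhamel's formula then yields
\[
|N-N_{\rm bare}|\le Cm^p\int_0^\infty(1+u)^2e^{-(p-1)(1-p\mu^2)u}\,du\le Cm^p.
\]
At $r=R(T)+z$ with $z\ge0$, the right side is $O(e^{-p\mu z})$. This proves (\ref{tail2}).

\subsection{The tail for a short-range form factor}

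As in the real theory \cite{bramson,NRR}, saturation acts here as an absorbing wall. Put $y=r-2\tau$, $v=r^{1/2}e^yN$ and $Q=r^{1/2}e^yq\ge|v|$. Then
\begin{equation}
v_\tau=v_{yy}+\Bigl(\frac1{4r^2}-N\omega\Bigr)v,\qquad Q_\tau\le Q_{yy}+\frac Q{4r^2}.
\label{veq}
\end{equation}
By (\ref{lin}), $Q$ decays exponentially in $y$ at fixed $\tau$, which justifies the comparisons and integrations by parts below.

The bound (\ref{lin}) also gives $\int qI_0(\lambda r)\,d^2x\le Ce^{(1+\lambda^2)\tau}$ for $1\le\lambda\le(1+\mu)/2$. Taking $\lambda=1$ and $\lambda=1+\tau^{-1/2}$, we find for large $\tau$
\begin{equation}
\int_{r\ge1}Q\,\bigl(1+e^{y/\sqrt\tau}\bigr)\,dy\le C.
\label{expmom}
\end{equation}

Fix a large $T$, and set $\ell=2\log T$ and $z=y+\ell$. At $\tau=T$ we have $z=r-R(T)$. In the region $z\ge0$, $\ell\le\tau\le T$, we have $r\ge\tau$, so the potential $1/4r^2$ is integrable in $\tau$. On the wall $z=0$, the unitarity bound $q\le2$ gives $Q\le CT^{-3/2}$.

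The Dirichlet heat kernel of the half-line obeys
\begin{equation}
G_u(z,z')=\frac{e^{-(z-z')^2/4u}}{\sqrt{4\pi u}}\bigl(1-e^{-zz'/u}\bigr)\le\frac{zz'}{2\sqrt\pi\,u^{3/2}},\qquad
\int_0^\infty G_u\,du=\min(z,z').
\label{G}
\end{equation}
For $\ell\le\tau_1\le\tau\le T$, the maximum principle gives
\begin{equation}
Q(\tau)\le C\bigl[G_{\tau-\tau_1}Q(\tau_1)+T^{-3/2}\bigr].
\label{wall}
\end{equation}

\paragraph{A first bound.}
Take $\tau_1=\ell$. By (\ref{expmom}), $\int_0^\infty zQ(\ell)\,dz\le C\ell$, so $Q(T)\le C\ell(1+z)T^{-3/2}$ for $z\ge0$. For $z<0$, unitarity gives $Q(T)\le CT^{-3/2}$. Since $T$ is arbitrary, for all large $\tau$
\begin{equation}
Q\le C\tau^{-3/2}\log\tau\,\bigl(\log\tau+\max(y,0)\bigr),\qquad
\sup_{y\ge0}q\le C\tau^{-2}\log^2\tau.
\label{crude}
\end{equation}

\paragraph{The first moment.}
Let $M=\int_0^\infty yv\,dy$ and $M_Q=\int_0^\infty yQ\,dy$. From (\ref{veq}),
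\[
M_Q'\le Q|_{y=0}+\frac{M_Q}{16\tau^2},\qquad
M'=v|_{y=0}+\int_0^\infty y\Bigl(\frac1{4r^2}-N\omega\Bigr)v\,dy.
\]
By (\ref{crude}), $M_Q$ is bounded and $M'$ is integrable. So $M$ has a limit $M_\infty$. The second inequality in (\ref{qineq}) gives $\re M'\ge-C\tau^{-2}\log^2\tau\,\re M$. As $\re M>0$, it follows that $\re M_\infty>0$.

\paragraph{The sharp bound.}
Now take $\tau_1=\sqrt T$. Split the integral of $Q(\tau_1)$ at $y=\sqrt{\tau_1}$, using (\ref{crude}) on the left and $M_Q\le C$ on the right. This gives $\int_0^\infty Q(\tau_1)\,dz\le C\ell\tau_1^{-1/2}$. The moments in $z$ and in $y$ differ by at most $\ell$ times this quantity, so
\[
\int_0^\infty zv(\tau_1)\,dz\to M_\infty,\qquad \int_0^\infty zQ(\tau_1)\,dz\le C.
\]
Then (\ref{wall}) gives $Q(T)\le C(1+z)T^{-3/2}$, which implies (\ref{tail1}).

\paragraph{The amplitude.}
We apply Duhamel's formula to $v$ on $z>0$, $\tau_1\le\tau\le T$, with $z$ fixed and $T\to\infty$. There are four terms.
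\begin{itemize}
\item[(i)] \emph{Initial value.} By (\ref{expmom}), the region $z'>T^{1/3}$ contributes $o(1)$ to the moments at $\tau_1$. Elsewhere, $G_{T-\tau_1}$ is asymptotic to its upper bound in (\ref{G}). This term is thus $zT^{-3/2}\bigl[M_\infty/(2\sqrt\pi)+o(1)\bigr]$.
\item[(ii)] \emph{Wall.} This term is at most $CT^{-3/2}$.
\item[(iii)] \emph{Potential $1/4r^2$.} By (\ref{wall}), $G_{T-\tau}Q(\tau)\le C(1+z)T^{-3/2}$. This term is thus at most $C\tau_1^{-1}(1+z)T^{-3/2}$.
\item[(iv)] \emph{Non-linearity.} At a point $(\tau,z')$, put $z_\tau=r-R(\tau)=z'-2\log(T/\tau)$. Using (\ref{tail1}) for $z_\tau\ge0$ and $q\le2$ for $z_\tau<0$, we get
\[
|N\omega v|\le Cr^{1/2}e^yq^2\le C\tau^{-3/2}e^{-|z_\tau|/2}.
\]
By (\ref{G}), the range $\tau\le T/2$ contributes at most $Cz\ell\tau_1^{-1/2}T^{-3/2}$. The range $\tau\ge T/2$ contributes at most $CT^{-3/2}\int_0^\infty\min(z,z')e^{-z'/2}dz'\le CT^{-3/2}$.
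\end{itemize}
Since $N=r^{-1/2}T^2e^{-z}v$ at $\tau=T$, we conclude that
\[
\limsup_{T\to\infty}\bigl|N(T,R(T)+z)-Aze^{-z}\bigr|\le Ce^{-z},\qquad A=M_\infty/\sqrt{8\pi}.
\]
This proves (\ref{tail2}).

\subsection{The disk and the cross sections}

By (\ref{tail2}), there is an $L$ such that $h$ is bounded below on the circle $r=R(\tau)+L$ for large $\tau$. Inside this circle, $I_0(\beta'r)/I_0(\beta'(R+L))$ is a supersolution of (\ref{Eineq}), because $0<R'\le c$ and $I_1<I_0$. A multiple of it dominates $E$ on the boundary and at some initial rapidity, hence at all later ones. As $|N-N_*|^2\le E$, this gives
\begin{equation}
|N(\tau,R(\tau)+z)-N_*|\le Ce^{\beta'z/4}\qquad(-R\le z\le L).
\label{inside}
\end{equation}

Let $T_n\to\infty$. Since $R'+1/r\to c$ near the front, a subsequence of $N(T_n+\tau,R(T_n+\tau)+z)$ converges locally uniformly to a solution of (\ref{oned}). By (\ref{tail2}) and (\ref{inside}), the limit belongs to $\CC(A)$, so it is $U_A$. The bounds (\ref{tail1}) and (\ref{inside}) make the convergence uniform in $z$. With (\ref{shift}), this proves (\ref{conv}).

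The same bounds allow dominated convergence, so that
\[
\int N\,d^2x=\pi N_*R^2+2\pi R\,Z(\xi)+o(R),\qquad
Z(\xi)=\int_{-\infty}^\infty\bigl[U(z-\xi)-N_*\theta(-z)\bigr]dz,
\]
where $\theta$ is the step function. A similar formula holds for $|N|^2$. Returning to $b$ and $Y$ gives (\ref{stot}) and (\ref{sel}).

As $U$ is bounded and analytic, its limits at $\pm\infty$ are uniform on closed substrips. Cauchy's theorem then gives $Z(\xi)=Z(0)+N_*\xi$. For a real scheme, $Z(0)$ and $N_*$ are real, so $\rho=-2\im\xi/R+o(1/R)$. This is (\ref{rho}), and Theorem 1 is proved.

\section{Crossing symmetry}

So far the phase of the input was free. For a crossing-even amplitude at high energy, it is tied to the energy dependence through the substitution $Y\to Y-i\pi/2$. We call a solution \emph{crossing-even} if $N(Y,b)={\cal N}(Y-i\pi/2,b)$, where ${\cal N}$ is bounded and continuous for $\re Y\ge Y_0$, $|\im Y|\le\pi/2$, analytic in $Y$ inside this half-strip, and real for real $Y$.

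\begin{theorem}
Fix any real scheme. Crossing-even solutions of type (S) exist if and only if $\Delta<1/2$. Crossing-even solutions of type (L), with a given $\mu$, exist if and only if $\Delta(1+\mu^2)<1$. All of them have $\kappa\im\xi=-\pi J/2$, and hence $\rho\sim\pi/Y$.
\end{theorem}

In both cases the condition is $J<1$, that is $\alpha(k^2)<2$. It has the form of the Jin--Martin bound \cite{JM}, but in case (S) the scale $k$ is selected by the evolution and not by an exchanged mass. The value of $\rho$ agrees with \cite{KK}. In the proof we use the variable $\tau$, in which the half-width of the strip is $\vartheta=\pi\Delta/2$.

\paragraph{Necessity.}
Consider $W_T(\tau)={\cal N}(T+\tau,R(T))$. On the lower edge $\tau=u-i\vartheta$, Theorem 1 shows that $W_T\to U(-cu-\xi)$ locally uniformly as $T\to\infty$. On the upper edge, $W_T$ tends to the complex conjugate.

By the two-constants theorem, $W_T$ converges on the whole closed strip to a bounded continuous function $W$, analytic inside and real on the real axis. We have $\re W\ge0$ on the edges, and therefore inside.

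On the half-strip $\re\tau\le-1$, the function $W(\tau)/\psi(-c\tau)$ grows at most exponentially and is bounded on the boundary. It is therefore bounded, by the Phragm\'en--Lindel\"of theorem. It has a limit along each edge as $\re\tau\to-\infty$. By Lindel\"of's theorem, it tends to a single constant $B$ uniformly across the strip, and $B$ is real.

The lower edge gives $A=Be^{-i\kappa c\vartheta}$, so $B\ne0$. On the line $\im\tau=\sigma$, the condition $\re W\ge0$ gives $B\cos(\kappa c\sigma)\ge0$, and this holds for all $|\sigma|\le\vartheta$. Hence $B>0$ and $\kappa c\vartheta\le\pi/2$. Equality is excluded because $\re A>0$. As $\kappa c\vartheta=\pi J/2$, we obtain $J<1$ and $\kappa\im\xi=\arg A=-\pi J/2$.

\paragraph{Sufficiency.}
In case (S), choose $\mu>1$ with $\Delta(1+\mu^2)<1$. In both cases we then have $\vartheta(1+\mu^2)<\pi/2$. Let
\[
\varphi(x)=K_0\bigl(\mu\sqrt{r^2+r_0^2}\bigr).
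\]
As $r_0\to\infty$, uniformly in $x$, we have $|\nabla\log\varphi|\le\mu+o(1)$, and the second derivatives of $\log\varphi$ tend to zero. Dominated convergence in the heat kernel gives
\[
e^{\tau(1+\nabla^2)}\varphi=\varphi\,\bigl[e^{\tau(1+|\nabla\log\varphi|^2)}+o(1)\bigr],
\]
uniformly in $x$ and for $\tau$ in compact subsets of $\re\tau>0$. We can thus fix $r_0$ and $\delta>0$ such that the real part of this function is at least $\delta\varphi$ on the rectangle
\[
\Omega=\{|\re\tau-1|\le\delta,\ |\im\tau|\le\vartheta+\delta\}.
\]

On the convex hull of $0$ and $\Omega$, the heat operators are uniformly bounded in the norms $\sup|\cdot|/\varphi$ and $\sup|\cdot|/\varphi^2$. For small $\varepsilon>0$, the equation
\[
{\cal N}(\tau)=\varepsilon e^{\tau(1+\nabla^2)}\varphi-\tau\int_0^1e^{(1-u)\tau(1+\nabla^2)}\bigl[{\cal N}^2\omega({\cal N})\bigr](u\tau)\,du
\]
can therefore be solved there by contraction. The solution is analytic in $\tau$, is real for real $\tau$, and satisfies (\ref{main}). The integral term is $O(\varepsilon^2\varphi^2)$.

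On $\Omega$, for small $\varepsilon$, we thus have $\re{\cal N}\ge\delta\varepsilon\varphi/2$ and $|{\cal N}|\le C\varepsilon\varphi$. So $q\le C\varepsilon\varphi<2$, and ${\cal N}\in\DD$. Moreover, ${\cal N}\sim\varepsilon e^{(1+\mu^2)\tau}K_0(\mu r)$ as $r\to\infty$. The profile at $\tau=1-i\vartheta$ is therefore of type (S) or (L), as required.

Finally, we evolve each profile in $\Omega$ along its horizontal line by (\ref{main}). The solutions stay in $\DD$ and depend analytically on their initial values. By uniqueness of the evolution, they form a single bounded analytic function on the half-strip $\re\tau\ge1$, real on the real axis. This proves Theorem 2.

\medskip

The hard pomeron used in \cite{SC}, with $\Delta=0.45$, lies just below the short-range threshold. The threshold is an effect of diffusion. For a factorized Born term, the logistic equation at fixed $b$ accepts the crossing phase $e^{-i\pi\Delta/2}$ up to $\Delta=1$. At the edge of a diffusing disk, the amplitude grows like $s^{2\Delta}$ up to logarithms, and its phase is doubled.

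The results have limits. They are asymptotic in $\Delta Y$, and we have made no comparison with data. They do not include pomeron loops or $t$--channel unitarity, and we have not treated the borderline tail $\mu=1$ or schemes that violate (c). The exact eikonal function $-(1-N)\log(1-N)$ is also outside our class, because it is not single-valued on the unitarity disk.

Within these limits, the freedom to build new schemes from non-linear equations is described by the single inequality (\ref{class}). Whichever scheme is chosen, it affects the two leading terms of the cross sections only through $N_*$, and it has no effect on the largest intercept compatible with crossing.

\end{document}
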